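\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathfrak m}

\title{Optimal Bounds for the Degrees of Generators\\ of Ideals of Projective Subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $V\subset\PP^n$ be an equidimensional, locally Cohen--Macaulay subscheme of dimension $d$. This paper compares the largest degree $\omega(V)$ of a minimal generator of its ideal with the degree $\sigma(V)$ from which the $(d+1)$st difference of its Hilbert function vanishes. We determine the largest possible value of $\omega-\sigma$ when the diameters of the deficiency modules are prescribed, and also when, in codimension two, the even liaison class is prescribed. For curves we find, asymptotically, the best bound for $\omega$ involving $\sigma$ and $n$ alone.

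In the arithmetically Cohen--Macaulay case $\omega\le\sigma$ \cite{DGM}. For any curve $C$, Martin and Migliore \cite{MM} proved that
\begin{equation}\label{MMbound}
\omega(C)\le\sigma(C)+\diam H^1_*(\I_C).
\end{equation}
They studied the case of equality in $\PP^3$ by means of basic double links, and for integral curves they obtained necessary conditions only. In dimension $d$, \cite[Proposition 1.10]{MM} asserts the same bound with the largest of the $d$ diameters. (This work was published with Nollet as \cite{MMN}. All our comparisons are with the arXiv version.) Later, Cioffi, Marinari and Ramella \cite{CMR} bounded the regularity of a curve using its Hilbert function together with a hyperplane section, or with a complete intersection containing it. Nollet \cite{N2} gave necessary conditions for a member of an even liaison class to be integral. They are sufficient, up to deformation, for members which dominate one already known to be integral.

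The paper is organized as follows. In the first section we prove that
\begin{equation}\label{newbound}
\omega(V)\le\sigma(V)+\sum_{1\le i\le d,\ i\equiv d\ (2)}\diam H^i_*(\I_V),
\end{equation}
and we sharpen (\ref{MMbound}) for curves in $\PP^n$. The second and third sections prove our main result, Theorem~\ref{main}. It gives the exact maximum of $\omega-\sigma$ on every even liaison class of codimension two in every $\PP^n$, and the exact maximum on the integral members of the class. In the fourth section we deduce that (\ref{newbound}) is attained by an integral subscheme for every choice of the diameters. Thus \cite[Proposition 1.10]{MM} fails in every dimension $d\ge3$, and (\ref{newbound}) is its optimal replacement. We also decide exactly which classes of space curves contain an integral curve attaining (\ref{MMbound}). In the last section we show that the largest value of $\omega$ among curves in $\PP^n$ with $\sigma\le s$ is asymptotic to $s^{n-1}/(n-1)!$.

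We do not determine the optimal bound for an arbitrary prescribed deficiency module in higher codimension, or for smooth curves. There our sharp results concern Buchsbaum modules (Corollary~\ref{buchsbaum}).

\section{Bounds for Degrees of Generators}

The ground field $k$ is algebraically closed, of any characteristic, and $S=k[x_0,\dots,x_n]$, $n\ge3$, has irrelevant ideal $\m$. Unless otherwise stated, subschemes are equidimensional and locally Cohen--Macaulay, of dimension $d$ with $1\le d\le n-2$. We write $I_V$ for the saturated ideal, $\reg V$ for its regularity, and $H(V,t)$ and $P(V,t)$ for the Hilbert function and polynomial of $S/I_V$. With $\Delta f(t)=f(t)-f(t-1)$, put
\[
\sigma(V)=\min\{s:\Delta^{d+1}H(V,t)=0\text{ for all }t\ge s\}.
\]
Then $H(V,t)=P(V,t)$ for $t\ge\sigma(V)-d-1$, and $\sigma(V)$ is the last degree in which $\Delta^{d+2}H(V,t)\neq0$. If $M\ne0$ is a graded module of finite length, $r_a$ and $r_o$ denote its first and last non-zero degrees, and $\diam M=r_o-r_a+1$. The zero module has diameter $0$.

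\begin{thm}\label{general}
Let $\Theta$ be the set of integers $t\ge\sigma(V)-d-1$ such that $H^i(\I_V(t))\ne0$ for some $i$ with $1\le i\le d$ and $i\equiv d\pmod 2$. Then
\[
\omega(V)\le\reg V\le\sigma(V)+|\Theta|.
\]
In particular, {\rm(\ref{newbound})} holds.
\end{thm}

\begin{proof}
The first inequality is standard. For $\sigma(V)\le m<\reg V$, let $i(m)$ be the largest $i\geq1$ with $H^i(\I_V(m-i))\ne0$. Then $i(m)\le d+1$. Tensoring $\I_V$ with the Koszul complex of $x_0,\dots,x_n$ shows that $H^i(\I_V(m+1-i))=0$ whenever $H^l(\I_V(m-l))=0$ for all $l\ge i$. Hence $i(m)$ is non-increasing. The integers $t=m-i(m)$ are therefore distinct, and they are at least $\sigma(V)-d-1$. For each of them,
\[
0=H(V,t)-P(V,t)=\sum_{i=1}^{d+1}(-1)^ih^i(\I_V(t)).
\]
The sum has a non-zero term, so it has non-zero terms of both parities. Thus $t\in\Theta$.
\end{proof}

For a curve with deficiency module $M=H^1_*(\I_C)\ne0$, the module structure gives more. Let $x,y,z$ be general linear forms, and grade Koszul homology as $H_i(x,y,z;M)=\operatorname{Tor}_i^{k[x,y,z]}(M,k)$. Put
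\[
p(M)=\max\{t:\dim H_2(x,y,z;M)_t>\dim H_3(x,y,z;M)_t\}.
\]
This exists because $H_2$ begins in a lower degree than $H_3$, and $r_a+2\le p(M)\le r_o+2$. So $r_o+3-p(M)$ lies between $1$ and $\diam M$. It is unchanged when $M$ is shifted.

\begin{prop}\label{koszul}
If $C\subset\PP^n$ is a curve with $\sigma(C)\ge\max_t\dim M_t$, then $\omega(C)\le\sigma(C)+r_o+3-p(M)$.
\end{prop}

\begin{proof}
Write $\sigma=\sigma(C)$. Theorem~\ref{general} gives $\omega(C)\le\max\{\sigma,r_o+3\}$, so it suffices to show that $p(M)\le\sigma$. Let $R=S/I_C$. The middle term of
\[
0\to R\to H^0_*(\OO_C)\to M\to0
\]
has depth two, so $H_1(x,y;R)\cong H_2(x,y;M)\subset M(-2)$. Since $\Delta^2H(C,\sigma)=0$, it follows that $\dim(R/(x,y)R)_\sigma\le\sigma$. By Green's theorem \cite{G}, a standard graded algebra of dimension at most $\sigma$ in degree $\sigma$ vanishes in that degree modulo a general linear form. Hence for $t>\sigma$,
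\[
0=\Delta^3H(C,t)=\dim H_2(x,y,z;R)_t-\dim H_1(x,y,z;R)_t.
\]
Finally, $H_2(x,y,z;R)\cong H_3(x,y,z;M)$, and $H_2(x,y,z;M)$ embeds in $H_1(x,y,z;R)$.
\end{proof}

\section{Liaison Classes in Codimension Two}

We now fix an even liaison class $\LL$ of codimension two subschemes of $\PP^n$. On the arithmetically Cohen--Macaulay class the maximum of $\omega-\sigma$ is $0$, attained by a linear space, so we exclude that class.

We use Rao's correspondence in the following form; see \cite{R} and \cite[Section 1]{N2}. The classes $\LL$ correspond bijectively to the non-zero vector bundles $\mathcal N$, taken up to twist, which have no line bundle summand and satisfy $H^{n-1}_*(\mathcal N)=0$. With $N=H^0_*(\mathcal N)$, a codimension two subscheme $X$ lies in $\LL$ if and only if there is an exact sequence
\begin{equation}\label{Ntype}
0\to P\to N\oplus F\to I_X(h)\to0
\end{equation}
with $P$ and $F$ graded free and $h\in\mathbb Z$. By duality, $\operatorname{Ext}^1_S(N,S)=0$.

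For a free module $P$ with a homogeneous basis, let $P^{>t}$ be spanned by the basis elements of degree $>t$. Define
\[
\chi(t)=\rk N-\Delta^n\dim N_t,\qquad \pi(t)=\rk P^{>t}-\rk F^{>t}.
\]
The $n$th difference of $\dim S_{t-a}$ is $1$ for $t\ge a$ and $0$ otherwise. Thus (\ref{Ntype}) gives
\begin{equation}\label{hilb}
\Delta^nH(X,t+h)=\chi(t)-\pi(t)\qquad(t\ge-h).
\end{equation}
We have $\chi(t)=0$ for $t\gg0$ and $\chi(t)=\rk N\ge2$ for $t\ll0$. Let $g$ be the largest degree of a minimal generator of $N$, and put
\[
\tau=\max\{t:\chi(t)\ne0\},\qquad u_\iota=\max\{t:\chi(t)>\iota\}\quad(\iota=0,1).
\]

\begin{defn}\label{conditions}
Let $Q_t$ be the quotient of $N$ by the submodule generated by its elements of degree $\le t$. For $c=0,1,2$, let $\mu_c(t)$ be the largest dimension of a fibre of $\widetilde{Q_t}$ at a scheme-theoretic point of $\PP^n$ of codimension $\le c$. Consider the conditions
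\begin{itemize}
\item[$(C_0)$] $\chi(t)\ge\max\{\mu_0(t),\,\mu_1(t)-1\}$;
\item[$(C_1)$] $\chi(t)\ge\max\{\mu_1(t),\,\mu_2(t)-1\}$, and $\chi(t)>\mu_0(t)$ if $t\le\tau$.
\end{itemize}
We let $b_\iota$ be the largest integer $t$ at which $(C_\iota)$ fails.
\end{defn}

These integers exist, and $b_0\le b_1$. Indeed, both conditions hold for $t\gg0$, and $(C_1)$ implies $(C_0)$. Let $t$ be least such that the elements of $N$ of degree $\le t$ generate a non-free module, and let $m$ be its number of minimal generators. They have no relation of degree $\le t$, so $\chi(t)=\rk N-m<\mu_0(t)$, and $(C_0)$ fails.

Ranks in codimensions zero and one are what Martin-Deschamps and Perrin \cite{MDP} and Nollet \cite{N1} use to compute minimal elements. The ranks in codimension two are needed for integrality.

\begin{thm}\label{main}
For every class $\LL$ as above,
\begin{align*}
\max\{\omega(X)-\sigma(X):X\in\LL\}&=\max\{g,u_0,b_0\}-b_0,\\
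\max\{\omega(X)-\sigma(X):X\in\LL\text{ integral}\}&=\max\{g,u_1,b_1\}-b_1.
\end{align*}
Both maxima are attained by subschemes with arbitrarily large $\sigma$.
\end{thm}

For $n=3$ the first formula can also be extracted from \cite[Corollary 2.6 and the proof of Proposition 5.2]{MM} together with \cite{MDP}. We prove the upper bounds here, and construct the extremal subschemes in the next section.

\begin{proof}[Proof of the upper bounds]
Let $X\in\LL$ and $I=I_X$. Take $\iota=0$ in general, and $\iota=1$ when $X$ is assumed integral. After cancelling summands in (\ref{Ntype}), we may assume that $P$ maps into $N\oplus\m F$. Put $s=\sigma(X)-h$. By (\ref{hilb}), $\pi(t)=\chi(t)$ for $t>s$.

We first show that $s\ge b_\iota$. Fix $t>s$, and let $G_t$ be the quotient of $I(h)$ by the submodule generated in degrees $\le t$. There is an exact sequence
\begin{equation}\label{truncated}
P^{>t}\to Q_t\oplus F^{>t}\to G_t\to0.
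\end{equation}
The ideal $I$ has at least two minimal generators of degree $\le\sigma(X)$, for otherwise $\Delta^{n-1}H(X,\sigma(X))$ would be positive. So $G_t$ is a torsion module. It is cyclic at points of codimension one, because $I$ is. Taking fibres in (\ref{truncated}) gives $(C_0)$.

Suppose $X$ is integral. The minimal generators of $I$ are irreducible, so $G_t$ vanishes in codimension one. It is also cyclic in codimension two. This is clear except at the generic point of $X$. A form $f\in I$ of least degree has a non-zero partial derivative, which does not lie in $I$. Hence $f\notin I^2S_I$, so $f$ is one of two generators of $IS_I$, as required. Now (\ref{truncated}) gives $\chi(t)\ge\max\{\mu_1(t),\mu_2(t)-1\}$.

Assume further that $\chi(t)=\mu_0(t)$. Then $P^{>t}\to(Q_t\oplus F^{>t})^{**}$ is a map of reflexive modules of equal rank which is onto in codimension one. It is therefore an isomorphism, and $P^{>t}\to N\oplus F$ is a split injection. But every homomorphism $N\to S$ has image in $\m$, and $P$ maps into $N\oplus\m F$. So $P^{>t}=0$, and then $F^{>t}=0$. Thus $\chi(t')=\pi(t')=0$ for all $t'\ge t$, which means that $t>\tau$. This proves $(C_1)$, and so $s\ge b_\iota$ in both cases.

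Next put $j=\omega(X)-h$, and suppose that $j>\max\{g,s\}$. Then $j$ is the largest degree of a basis element of $F$, and $\chi(j)=\pi(j)=\rk P^{>j}$. Projecting onto such a basis element gives a surjection
\[
I(h)\to(S/\mathfrak a)(-j),
\]
where $\mathfrak a$ is generated by $\chi(j)$ forms of positive degree. As $I$ is not principal, $\mathfrak a\ne0$, so $\chi(j)\ge1$. If $\chi(j)=1$, the kernel is contained in a prime of height one containing $\mathfrak a$. So all but one member of some minimal generating set of $I$ have a common factor. For a prime ideal $I$ this forces $X$ to be a complete intersection, which is excluded. Hence $j\le u_\iota$.

We conclude that $j-s\le\max\{g,u_\iota,s\}-s\le\max\{g,u_\iota,b_\iota\}-b_\iota$.
\end{proof}

\section{Subschemes with a Generator of Maximal Degree}

To finish the proof of Theorem~\ref{main} we choose the map in (\ref{Ntype}) as generally as possible, subject to keeping one generator of high degree. The method is a filtered Bertini argument in the spirit of Chang \cite{Ch} and of \cite{MDP}.

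Fix $\iota\in\{0,1\}$, and put $b=b_\iota$ and $j=\max\{g,u_\iota,b\}$. Let $\pi(t)=\chi(t)$ for $t>b$, and let $\pi(b)$ be any integer greater than $\rk N$. These numbers are non-negative. Set
\[
P=\bigoplus_{t\ge b}S(-t-1)^{\pi(t)},\qquad
F=S(-b)^{\pi(b)+1-\rk N}\oplus\bigoplus_{t>b}S(-t)^{\pi(t)},
\]
and $E=N\oplus F$. Then $\rk P^{>t}-\rk F^{>t}=\pi(t)$ for $t\ge b$, and $\rk E=p+1$, where $p=\rk P$.

Choose minimal generators of $N$ and a basis of $F$, and single out one of these elements, $e$, of degree $j$. We take $e\in N$ if $j=g>b$, and $e\in F$ otherwise. Let $B\subset E$ be generated by $\m e$ and the other chosen elements. Thus $\m E\subset B$, and $B_t=E_t$ for $t\ne j$. For $t>b$ and a point $x$, write the codimension of the span of $B_t$ in the fibre $\widetilde E(x)$ as $\rk F^{>t}+\mu'(t,x)$. Let $\mu'_c(t)$ be the maximum of $\mu'(t,x)$ over the points of codimension $\le c$.

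\begin{lemma}\label{protect}
For all $t>b$, condition $(C_\iota)$ holds with $\mu'_c$ in place of $\mu_c$.
\end{lemma}

\begin{proof}
For $t\ne j$ we have $\mu'_c(t)=\mu_c(t)$. Let $t=j>b$, so that $Q_j=0$. If $e\in F$, then $\mu'_c(j)=1$ and $j=u_\iota$, so $\chi(j)\ge1+\iota$. This suffices.

If $e\in N$, then $\mu'(j,x)$ is the fibre dimension of the quotient $(S/\mathfrak a)(-j)$ of $N$ by its other generators. Suppose $\mathfrak a\subset(f)$ with $\deg f>0$. Since $\operatorname{Ext}^1_S(N,S)=0$, the surjection $N\to(S/(f))(-j)$ lifts to a surjection $N\to S(-j)$. This is impossible, as $N$ has no free summand. So $\mathfrak a$ has height at least two. Then $\mu'_0(j)=\mu'_1(j)=0$ and $\mu'_2(j)\le1$, and the condition is unchanged.
\end{proof}

Let $t_1\le\dots\le t_p$ be the degrees of the basis of $P$. We choose their images $v_i\in B_{t_i}$ in turn. On the open set where $v_1,\dots,v_{i-1}$ are independent, the quotient of $\widetilde E$ by these sections is a vector bundle. In its fibre at $x$, the span of $B_{t_i}$ has dimension
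\begin{equation}\label{span}
2+\chi(t_i)-\mu'(t_i,x)+\#\{l>i:t_l=t_i\}.
\end{equation}
We use the following dimension count. If a space of sections of a vector bundle spans a subspace of dimension $r$ at every point of a locally closed set $Z$, then a general member vanishes on a subset of $Z$ of dimension at most $\dim Z-r$.

\begin{prop}\label{exist}
For general $v_i$, the locus where $v_1,\dots,v_p$ are dependent has codimension at least two. Every choice with this property defines a subscheme $X\in\LL$ with $\omega(X)-\sigma(X)\ge j-b$.
\end{prop}

\begin{proof}
By Lemma~\ref{protect}, the number (\ref{span}) is at least $2$ at the generic point and at least $1$ in codimension one. The first assertion follows by the dimension count.

The cokernel of $\widetilde P\to\widetilde E$ is then $\I_X(h)$, where $X$ is locally Cohen--Macaulay of codimension two, by the Hilbert--Burch theorem. Here $X$ is not empty, since $\widetilde E$ is not a sum of line bundles. Taking sections gives (\ref{Ntype}), so $X\in\LL$. The image of $P$ lies in $B$, so $I_X(h)$ maps onto $E/B=k(-j)$. Hence $\omega(X)\ge j+h$. Also $I_X(h)_b\ne0$, so $b+h>0$, and (\ref{hilb}) gives $\sigma(X)\le b+h$.
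\end{proof}

Increasing $\pi(b)$ by one increases $h$ by one, and $\sigma(X)\ge b_0+h$. So $\sigma(X)$ can be made arbitrarily large. The next result therefore completes the proof of Theorem~\ref{main}.

\begin{prop}\label{integral}
If $\iota=1$, the $v_i$ can be chosen so that $X$ is integral.
\end{prop}

\begin{proof}
Put $m=t_p=\max\{b,\tau\}+1$. Since $\chi(m)=0$, Lemma~\ref{protect} gives $\mu'_1(m)=0$ and $\mu'_2(m)\le1$. For $i<p$, the number (\ref{span}) is at least $3-c$ at points of codimension $c\le2$. Indeed, if $t_i<m$ this is $(C_1)$, and if $t_i=m$ the last term of (\ref{span}) is positive. So general $v_1,\dots,v_{p-1}$ are independent on an open set $U$ whose complement has codimension at least three. Let $\mathcal F$ be the quotient bundle on $U$. It has rank two.

At the generic point, $B_m$ spans the fibre of $\widetilde E$, while $E_{m-1}$ spans a subspace of codimension $\mu_0(m-1)$. Among $v_1,\dots,v_{p-1}$ there are $\pi(m-1)-1$ general elements of $B_m$. This number is at least $\mu_0(m-1)$, by $(C_1)$ if $m-1>b$ and by the choice of $\pi(b)$ otherwise. Hence there are $s_1,s_2\in E_{m-1}$ which form a frame of $\mathcal F(m-1)$ on a dense open set $U'\subset U$.

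The span of $B_m$ in $\mathcal F$ has dimension two in codimension one, and is non-zero in codimension two. By the dimension count, for $v$ in a dense open subset $B^\circ$ of $B_m$, the zeros of $v$ in $U\setminus U'$ have codimension at least three in $\PP^n$. Fix $v\in B^\circ$, and write $v=f_1s_1+f_2s_2$ on $U'$, with $f_i\in H^0(U',\OO(1))$. For general linear forms $\ell_1,\ell_2$, the element
\[
v_p=v+\ell_1s_1+\ell_2s_2
\]
still lies in $B^\circ$, because $\m E\subset B$. Its zero scheme in $U'$ is given by $f_1+\ell_1=f_2+\ell_2=0$.

Each linear system $\langle x_0,\dots,x_n,f_i\rangle$ defines an immersion of $U'$. Choose $\ell_1$ general, and then $\ell_2$ general. Two applications of Bertini's theorem show that this zero scheme is smooth and irreducible of codimension two. So Proposition~\ref{exist} applies. The resulting $X$ has no embedded points and no component outside $U'$, so it is integral.
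\end{proof}

\section{Degrees of Generators and Deficiency Modules}

We now evaluate Theorem~\ref{main} in some cases. If $\mathcal N=\Omega^i_{\PP^n}$ with $1\le i\le n-2$, then $N$ is generated in degree $i+1$, and the only intermediate cohomology is $H^i(\mathcal N)=k$. The Koszul complex gives
\begin{equation}\label{omega}
\chi(t)-\mu_0(t)=
\begin{cases}(-1)^{t-i}\binom nt&\text{if }i<t\le n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a direct sum of twists of such bundles, $\mu_0=\mu_1=\mu_2$, and $\chi$ and $\mu_0$ are additive.

\begin{thm}\label{sharp}
For any $d\ge1$ and any integers $D_1,\dots,D_d\ge0$, there is an integral subscheme $X\subset\PP^{d+2}$ of dimension $d$, with $\diam H^i_*(\I_X)=D_i$ for $1\le i\le d$, for which equality holds in {\rm(\ref{newbound})}.
\end{thm}

\begin{proof}
If all the $D_i$ vanish, take a linear space. Otherwise put $n=d+2$ and $D=\sum_{i\equiv d}D_i$. Divide $\{1,\dots,D\}$ into intervals of lengths $D_i$, $i\equiv d$, and let $i(a)$ be the index of the interval containing $a$. Take
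\[
\mathcal N=\bigoplus_{a=1}^D\Omega^{i(a)}(-a)^{m_a}\ \oplus\bigoplus_{i\not\equiv d}\ \bigoplus_{0\le a<D_i}\Omega^i(a),\qquad m_a\ge1.
\]
The corresponding class has the required diameters. The second sum does not affect $\chi(t)$ or $\mu_c(t)$ for $t>n$. By (\ref{omega}), the $a$th term of the first sum contributes $m_a$ to $\chi-\mu_0$ at $t=n+a$, and nothing in higher degrees. We can thus choose $m_D,m_{D-1},\dots,m_1$ in turn so that $\chi(t)-\mu_0(t)\ge2$ for $n<t\le n+D$.

Then $b_1\le n$, and $u_1=n+D$ if $D>0$. Theorem~\ref{main} gives an integral $X$ with $\omega(X)-\sigma(X)\ge D$, and Theorem~\ref{general} gives equality.
\end{proof}

\begin{example}
On $\PP^5$ take $\mathcal N=\Omega^1(-2)^2\oplus\Omega^3(-1)^{12}$. Here $\chi(7)=\chi(6)=2$. We obtain an integral threefold with $\omega=\sigma+2$ whose deficiency modules have diameters $1,0,1$. This contradicts \cite[Proposition 1.10]{MM}. In the Hilbert function, $H^4$ is cancelled by $H^1$ in one degree and by $H^3$ in the degree below.
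\end{example}

For curves in $\PP^3$, a class is given by its deficiency module $M$. If $L_\bullet$ is the minimal free resolution of $M$, then $N=\ker(L_1\to L_0)$, and
\[
\chi(t)=\rk L_2^{>t}-\rk L_3^{>t}+\rk L_4^{>t}.
\]

\begin{cor}\label{curves}
Let $\LL$ be the class of space curves with deficiency module $M\ne0$.
\begin{enumerate}
\item[\rm(a)] The maximum of $\omega-\sigma$ on $\LL$ is $r_o+3-b_0$.
\item[\rm(b)] Some integral curve in $\LL$ has $\omega=\sigma+\diam M$ if and only if $\dim M_{r_o}\ge2$ and
\[
\chi(t)\ge\max\{\mu_0(t)+1,\ \mu_1(t),\ \mu_2(t)-1\}\quad\text{for }r_a+3\le t\le r_o+3.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The module $L_i$ is generated in degrees $\le r_o+i$, and $L_4$ has $\dim M_{r_o}$ generators of degree $r_o+4$. Hence $g,b_0\le r_o+2$, while $\tau=u_0=r_o+3$ and $\chi(\tau)=\dim M_{r_o}$. This gives (a).

By (a) and (\ref{MMbound}), $b_1\ge b_0\ge r_a+2$. So $\max\{g,u_1,b_1\}-b_1=\diam M$ if and only if $u_1=r_o+3$ and $b_1=r_a+2$. This is (b).
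\end{proof}

\begin{cor}\label{buchsbaum}
Let $M\neq0$ be annihilated by $\m$, and put $m_t=\dim M_t$. Let $l$ be the largest integer such that $m_t\ge3m_{t+1}$ for all $t>r_o-l$. Consider the curves in $\PP^n$ whose deficiency module is a shift of $M$.
\begin{enumerate}
\item[\rm(a)] For $n=3$ the maximum of $\omega-\sigma$ is $l$. For every $n$, the maximum among curves with $\sigma\ge\max_t m_t$ is also $l$.
\item[\rm(b)] For $n=3$, some integral curve has $\omega=\sigma+\diam M$ if and only if $m_{r_o}\ge2$ and $m_t>3m_{t+1}$ for $r_a\le t<r_o$. In characteristic zero it can then be taken smooth.
\end{enumerate}
\end{cor}

\begin{proof}
For $n=3$, (\ref{omega}) gives $\chi(t)-\mu_c(t)=m_{t-3}-3m_{t-2}$, so $b_0=r_o+3-l$. For every $n$, the Koszul differentials on $M$ vanish, so $p(M)=r_o+3-l$ as well. Everything but smoothness now follows from Theorem~\ref{main}, Corollary~\ref{curves} and Proposition~\ref{koszul}.

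For smoothness we argue as in \cite{Ch}. In the construction of Section~3 we now have $e\in F$. So the spaces $B_{t_i}$ generate nested subbundles of $\widetilde E$. Their fibres $V_i$ satisfy $\dim V_i\ge i+2$ for $i<p$, and $\dim V_p=p+1$. Let $\Xi\subset\prod V_i$ be the determinantal scheme of dependent tuples.

The tuples of rank $\le p-2$ have codimension at least five. At a tuple of rank $p-1$, let $v_i$ be the vector which depends on its predecessors. Varying $v_i$ shows that $\Xi$ is smooth there if $V_i+\langle v_{i+1},\dots,v_p\rangle=V_p$. This always holds for $i=p$. For $i<p$ the dependence has codimension at least three. The failure to span is a further proper condition on $v_{i+1},\dots,v_p$, since $\dim V_r\ge r+1$ for all $r$. Thus the singular locus of $\Xi$ has codimension at least four in $\prod V_i$.

Locally, the universal degeneracy scheme in $\PP^3\times\prod B_{t_i}$ is the inverse image of $\Xi$ under a smooth map. Its singular locus therefore does not dominate $\prod B_{t_i}$. By generic smoothness the general $X$ is smooth. It is integral by Proposition~\ref{integral}, since integrality is open in this flat family.
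\end{proof}

The inequalities $m_t>3m_{t+1}$ are the necessary conditions of \cite[Proposition 5.8]{MM}. We see that they are sufficient precisely when $m_{r_o}\ne1$.

\section{Degrees of Generators and Hilbert Functions of Curves}

Finally we ask what can be said with no knowledge of the deficiency module. Let $\omega_n(s)$ be the largest value of $\omega(C)$ among curves $C\subset\PP^n$ with $\sigma(C)\le s$.

\begin{thm}\label{asymptotic}
For every $n\ge3$,
\[
\omega_n(s)\le\binom{s+n-2}{n-1},\qquad\text{and}\qquad
\omega_n(s)\sim\frac{s^{n-1}}{(n-1)!}\quad\text{as }s\to\infty.
\]
\end{thm}

The upper bound is easy, and is implicit in \cite[Theorem 3.4]{CMR}. The point is that it is asymptotically attained. Our examples are non-reduced. They are built from primitive multiple structures, in the sense of B\u anic\u a and Forster \cite{BF}, on a complete intersection of lines.

We use twice that regularity is subadditive on disjoint unions. To see this, tensor a linear resolution of one ideal sheaf with the other ideal sheaf. It stays exact, because at every point one of the two is free.

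Let $\Sigma$ be a finite set of integers. We say that curves $Y\subset W$ {\em differ by} $\Sigma$ if $\I_Y/\I_W$ has an increasing filtration whose successive quotients are sheaves $\OO_L(-b)$ on lines $L$, with $b$ running through $\Sigma$ in increasing order. Whenever one of these quotients has a section in degree $t$, the earlier ones have no $H^1$ in that degree. So $h^0$ is additive along the filtration, and $\Delta^2h^0((\I_Y/\I_W)(t))$ is the characteristic function of $\Sigma$.

The first lemma uses a plane curve to cancel the end of a Hilbert function, as is done in \cite{MM}.

\begin{lemma}\label{plane}
Suppose that $Y\subset W$ differ by $\Sigma$, and that $\Sigma\cap[s,\infty)=\{s,\dots,r-1\}$, where $r>s\ge\reg W+2$. Then $\omega_n(s+1)\ge r$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a general plane. Put $\epsilon=1$ if $n=3$, and $\epsilon=0$ otherwise. Then $\reg(W\cup\Pi)\le\reg W+1$, and $\I_{Y\cup\Pi}/\I_{W\cup\Pi}\cong(\I_Y/\I_W)(-\epsilon)$. For $t\ge s$ we have $\Delta^2H(W\cup\Pi,t)=1$ and $H^1(\I_{W\cup\Pi}(t-2))=0$. It follows that $\Delta^2H(Y\cup\Pi,t)$ is $0$ for $s+\epsilon\le t<r+\epsilon$, and is $1$ for $t\ge r+\epsilon$.

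The sheaf $\I_Y$ is $r$-regular, so there is a form $G\in I_Y$ of degree $r+\epsilon$ which does not vanish on $\Pi$. Let $C$ be defined by $I_{Y\cup\Pi}+(G)$. For $n=3$ this is a basic double link of $Y$. For $n>3$ it is the disjoint union of $Y$ and a plane curve. In both cases it is a locally Cohen--Macaulay curve, and
\[
I_C/I_{Y\cup\Pi}\cong(S/I_\Pi)(-r-\epsilon).
\]
Hence $G$ is a minimal generator of $I_C$, and $\Delta^2H(C,t)=0$ for all $t\ge s+\epsilon$.
\end{proof}

We now construct pairs $Y\subset W$. Put $c=n-1$, and fix positive integers $\nu$ and $a_1,\dots,a_c$. Let $A=\max a_i$. Take general linear forms $\ell_{ij}$, for $1\le i\le c$ and $0\le j<a_i$, and put $f_i=\prod_j\ell_{ij}$. The complete intersection $\Gamma$ of $f_1,\dots,f_c$ is the union of the lines
\[
L_\lambda=\{\ell_{1\lambda_1}=\dots=\ell_{c\lambda_c}=0\},\qquad 0\le\lambda_i<a_i.
\]
The {\em $i$-row} of an index $\lambda$ consists of the indices which agree with it outside the $i$th place. Two lines meet exactly when their indices lie in a row, and no three pass through a point.

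Let $\Gamma_\nu$ be defined by $I_\Gamma^\nu$, and put $W=\Gamma_{\nu+1}$. Each $I_\Gamma^m/I_\Gamma^{m+1}$ is free over $S/I_\Gamma$, with generators of degree $\le mA$. So these curves are arithmetically Cohen--Macaulay, and
\begin{equation}\label{regW}
\reg W\le(\nu+c)A.
\end{equation}

Suppose we are given disjoint sets of indices $\Lambda_0,\Lambda_1,\dots$, called {\em levels}, each meeting every row at most once. An index is {\em active} if it lies in some level. For $\lambda\in\Lambda_j$, let $\kappa_i(\lambda)$ be the number of indices in its $i$-row which lie outside $\Lambda_0\cup\dots\cup\Lambda_j$. For an integer vector $\alpha$, write $|\alpha|=\sum\alpha_i$. On $T=\{\alpha\in\mathbb Z_{\ge0}^c:|\alpha|<\nu\}$ define
\[
w_\lambda(\alpha)=|\alpha|+\sum_{i=1}^c\kappa_i(\lambda)\,(\nu-|\alpha|+\alpha_i).
\]
Its values lie in $[0,D)$, where $D=c\nu A$.

\begin{lemma}\label{primitive}
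Assume that each $w_\lambda$ is strictly decreasing in each coordinate on $T$. Let integers $b_\lambda\ge2D$ be given for the active $\lambda$. Assume that the numbers $b_\lambda+w_\lambda(\alpha)$, $\alpha\in T$, are all distinct, and that those from an earlier level are smaller than those from a later one. If $\Sigma$ is the set of these numbers, there is a curve $Y\subset W$ which differs from $W$ by $\Sigma$.
\end{lemma}

\begin{proof}
The sheaf $\OO_{\Gamma_\nu}$ embeds in $\bigoplus_\lambda\OO/\I_{L_\lambda}^\nu$. Let $\mathcal J_j$ be the subsheaf of sections whose components outside $\Lambda_0\cup\dots\cup\Lambda_j$ vanish, and let $\mathcal J=\bigcup\mathcal J_j$. The lines of a level are disjoint, so
\[
\mathcal J_j/\mathcal J_{j-1}=\bigoplus_{\lambda\in\Lambda_j}\mathcal J_\lambda,
\qquad \mathcal J_\lambda\subset\OO/\I_{L_\lambda}^\nu.
\]
The last inclusion is an equality except at the nodes counted by the $\kappa_i(\lambda)$.

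Put $y_i=\ell_{i\lambda_i}$. At such a node $L_\lambda\cap L_{\lambda'}$, with $\lambda'$ in the $i$-row of $\lambda$, the forms $y_1,\dots,y_c$ and $z=\ell_{i\lambda'_i}$ give local coordinates. There $\mathcal J_\lambda$ is the image of the monomial ideal $\I_{L_{\lambda'}}^\nu$. For $\alpha\in T$, this ideal contains $y^\alpha z^m$ exactly when $m\ge\nu-|\alpha|+\alpha_i$.

List the monomials $y^\alpha$, $\alpha\in T$, by increasing $w_\lambda(\alpha)$. By the first hypothesis, a proper multiple of a monomial precedes it. So the ideals generated by initial segments of the list filter $\OO/\I_{L_\lambda}^\nu$, with quotients $\OO_{L_\lambda}(-|\alpha|)$. By the local description, the induced filtration of $\mathcal J_\lambda$ has quotients $\OO_{L_\lambda}(-w_\lambda(\alpha))$. Interleaving these filtrations within each level, we filter $\mathcal J$ by the same sheaves, in increasing order of $b_\lambda+w_\lambda(\alpha)$.

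Choose an effective Cartier divisor $Z$ on $\Gamma_\nu$, supported on the active lines away from the nodes, of degree $b_\lambda-a_1$ on each active $L_\lambda$. Let $g_1$ be the canonical section of $\OO(Z)$. The sheaf $\mathcal J(Z)(a_1-a_2)$ is filtered by line bundles on lines of degrees $b_\lambda-a_2-w_\lambda(\alpha)\ge0$, so it is globally generated. Hence $\OO_{\Gamma_\nu}(Z)(a_1-a_2)$ has a section $g_2$ which vanishes at no point of $Z$. Multiplication by $g_1f_1+g_2f_2$ defines a map
\[
\OO_{\Gamma_\nu}(-Z)(-a_1)\longrightarrow\I_\Gamma/\I_\Gamma^{\nu+1}\subset\OO_W.
\]
Locally, this is multiplication by one member of a regular sequence generating $\I_\Gamma$. So it is injective, and its cokernel in $\OO_W$ is locally filtered by free $\OO_\Gamma$-modules.

Define $Y$ by letting $\I_Y/\I_W$ be the image of $\mathcal J(-Z)(-a_1)$. Neither the above cokernel nor $\OO_{\Gamma_\nu}/\mathcal J$ has a non-zero subsheaf of finite support. Hence $Y$ is a locally Cohen--Macaulay curve. The filtration of $\mathcal J$ gives the required filtration.
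\end{proof}

For $\nu=1$ the lemma realizes any set of at most $a_1\cdots a_c$ integers $\ge3cA$: take levels with one index each. For large $\nu$ it realizes far more integers in proportion to $\reg W$, but they come in translates of the sets $w_\lambda(T)$, and we must pack these tightly.

We use the theorem of Frankl, R\"odl and Pippenger \cite{FR,PS} in the following form. {\em For every $m\ge2$ and $\varepsilon>0$ there is a $\delta>0$ with this property: if every vertex of a finite $m$-uniform hypergraph lies on exactly $R\geq1$ edges, and any two vertices lie on at most $\delta R$ common edges, then some family of disjoint edges covers all but a fraction $\varepsilon$ of the vertices.}

\begin{lemma}\label{packing}
Fix $\nu$ so large that $q=|T|=\binom{\nu+c-1}{c}$ exceeds $4c\nu$. For all large $a$, there are data satisfying the hypotheses of Lemma~\ref{primitive} with
\[
A=a+O(1),\qquad|\Sigma|=qa^c-O(a^{c-1}),\qquad\Sigma\subset[0,(q+4c\nu)a^c).
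\]
\end{lemma}

\begin{proof}
Take $\delta$ as above for $m=q+1$ and $\varepsilon=1/(q^2(q+1))$. Put $\eta=\min\{\delta/q,\,1/(2q^2)\}$, and choose $J>c$ with $q^2(J-c)^{-1/2}\le\eta^3/2$.

{\em The levels.} Let $a_i=a+K'+K\nu^i$. Here $K>c\nu J$ is a fixed integer, and $K'$ is a fixed integer large in terms of $c,\nu,J,K$. For $0\le j<a$, let $\Lambda_j$ consist of the $\lambda\in[0,a)^c$ with $|\lambda|\equiv j\pmod a$. From the levels $j<J$, discard each index independently with probability $1/2$. The other levels have $N=a^{c-1}$ indices each. For $\lambda\in\Lambda_j$,
\[
\kappa_i(\lambda)=(a-1-j+K')+K\nu^i+\theta_i(\lambda),
\]
where $\theta_i(\lambda)\in[0,J]$ counts the indices of its $i$-row discarded from earlier levels. For distinct $\alpha,\alpha'\in T$ and $\beta=\alpha-\alpha'$,
\begin{equation}\label{difference}
w_\lambda(\alpha)-w_\lambda(\alpha')=|\beta|+\sum_i(\beta_i-|\beta|)\,\kappa_i(\lambda).
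\end{equation}
The coefficients $\beta_i-|\beta|$ have sum $-(c-1)|\beta|$, and they are not all zero.

If $|\beta|\ne0$, then (\ref{difference}) has the sign of $-|\beta|$, by the choice of $K'$. If $|\beta|=0$, it equals $K\sum\beta_i\nu^i+\sum\beta_i\theta_i(\lambda)$. This is non-zero, since $-\nu<\beta_i<\nu$ and $K>c\nu J$. So every $w_\lambda$ is injective and strictly decreasing in each coordinate.

{\em The random choice.} Say that two indices $\lambda,\lambda'$ of a level $j\ge J$ {\em collide} if, for some $\alpha\ne\alpha'$, they give the same value in (\ref{difference}). Suppose $\lambda\ne\lambda'$. Fix $\beta$, and choose $i$ with $\beta_i\ne|\beta|$. The $i$-row of $\lambda$ contains $J$ indices subject to the random choice. At least $J-c$ of them lie on no other row through $\lambda$ or $\lambda'$. Once all other choices are fixed, equality in (\ref{difference}) prescribes how many of these are discarded. This has probability at most $(J-c)^{-1/2}$. So $\lambda$ and $\lambda'$ collide with probability at most $\eta^3/2$.

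For large $a$ we can therefore fix a choice with at most $\eta^3aN^2$ ordered colliding pairs in all, the pairs $(\lambda,\lambda)$ included. Call a level {\em good} if $j\ge J$ and it has at most $\eta^2N^2$ such pairs. At most $J+\eta a\le a/q^2$ levels are not good. In a good level, for given $\alpha\ne\alpha'$, each value of (\ref{difference}) occurs for at most $\eta N$ indices.

{\em The packing.} Any $m$ of the sets $w_\lambda(T)$ have disjoint translates within $q^2m+D$ consecutive integers. Indeed, if we place them one at a time, fewer than $q^2m$ translations are forbidden at each step.

For a good level $\Lambda_j$ we do better. Put $R=qN$, so that $R>2D$ for large $a$. Form the hypergraph on $\Lambda_j\sqcup\mathbb Z/R$ with edges
\[
\{\lambda\}\cup(b+w_\lambda(T)),\qquad\lambda\in\Lambda_j,\ b\in\mathbb Z/R.
\]
These edges are distinct and have $q+1$ elements, and every vertex lies on $R$ of them. Two indices lie on no common edge. An index and a residue lie on $q$ common edges. Two residues lie on at most $q^2\eta N\le\delta R$ common edges, since a value of (\ref{difference}) is determined by its residue modulo $R$.

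So there are disjoint edges covering all but $N/q^2$ of the indices. Lifting each $b$ to $[0,R)$ gives disjoint translates within $qN+D$ consecutive integers. The remaining sets fit within a further $N+D$ integers, by the first method.

Now place the levels one after another, starting at $2D$. A good level takes at most $(q+1)N+2D$ integers, and any other level at most $q^2N+D$. All the numbers used are therefore less than $(q+2)a^c+2(a+1)D$. Since $c\geq2$, this is at most $(q+4c\nu)a^c$ for large $a$. Finally, at most $JN$ indices were discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Let $C$ be a curve and $\sigma=\sigma(C)$. A general hyperplane section of $C$ is $(\deg C)$-regular, which gives $H^2(\I_C(t))=0$ for $t\ge\deg C-2$. For $t\ge\sigma-2$ we have $h^1(\I_C(t))=h^2(\I_C(t))$. So Theorem~\ref{general} yields $\omega(C)\le\max\{\sigma,\deg C\}$. Since
\[
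\deg C=\Delta H(C,\sigma-1)\le\binom{\sigma+n-2}{n-1},
\]
the upper bound follows.

For the lower bound, fix a large $\nu$ and let $a\to\infty$. Lemmas~\ref{primitive} and~\ref{packing} give curves $Y_1\subset W_1$ differing by a set $\Sigma_1$. Put
\[
r=(q+4c\nu)a^c,\qquad a'=\lceil(5c\nu)^{1/c}a\rceil,\qquad s=(\nu+c)A+3ca'.
\]
For large $a$ we have $r>s$, and the set $\Sigma_2=\{s,\dots,r-1\}\setminus\Sigma_1$ has at most $5c\nu a^c\le(a')^c$ elements. They are all at least $3ca'$. The case $\nu=1$ of Lemma~\ref{primitive}, with all $a_i=a'$, gives curves $Y_2\subset W_2$ differing by $\Sigma_2$.

Take $W_2$ in general position, hence disjoint from $W_1$. Then $Y_1\cup Y_2$ and $W_1\cup W_2$ differ by $\Sigma_1\cup\Sigma_2$. By (\ref{regW}),
\[
\reg(W_1\cup W_2)\le(\nu+c)A+(1+c)a'\le s-2.
\]
Lemma~\ref{plane} now gives $\omega_n(s+1)\ge r\ge(\nu a)^c/c!$. The function $\omega_n$ is non-decreasing, and $s/a\to\nu+c+3c(5c\nu)^{1/c}$. Therefore
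\[
\liminf_{s\to\infty}\frac{c!\,\omega_n(s)}{s^c}\ \ge\ \left(\frac{\nu}{\nu+c+3c(5c\nu)^{1/c}}\right)^{c}.
\]
Since $c\ge2$, the right side tends to $1$ as $\nu\to\infty$.
\end{proof}

\end{document}
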